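# One-Loop Amplitudes for $e^+e^-$ to a Quark Pair and Any Number of Like-Helicity Gluons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed formulae for the one-loop QCD amplitudes with a lepton pair, a massless quark pair and $n$ gluons of equal helicity. They hold for every $n$ and every color ordering, and include all rational terms. For these helicities they give the full-color amplitude for $W$ exchange and the non-singlet amplitude for $\gamma^*$ and $Z$ exchange. The rational terms are computed directly from propagators in a self-dual background, without a factorization ansatz.

## 1. Introduction

Next-to-leading order predictions for multijet production in $e^+e^-$ annihilation, and for $W$ or $Z$ production with jets, require one-loop amplitudes with a lepton pair and many partons. Bern, Dixon and Kosower obtained the four-parton amplitudes analytically [1]. Later analytic work has added exact top-quark loops [2], two-loop corrections at leading color [3], and longitudinal vector-boson polarizations [4], all with at most four partons. Amplitudes with more partons are evaluated numerically [5].

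Several one-loop QCD amplitudes are known at all multiplicities. These include the finite amplitudes for $e^+e^-\to g^+\cdots g^+$ [6] and $\bar qqg^+\cdots g^+$ [7], and the maximally helicity violating (MHV) gluon amplitudes [8]. To our knowledge, no such result has been published for a quark line coupled to a vector boson and gluons.

In this paper we extend the equal-helicity amplitudes of ref. [1] from two gluons to any number, at full color. These amplitudes interfere with the tree, so they enter the next-to-leading order cross section at each jet multiplicity. We do not treat mixed gluon helicities, additional quark pairs, or singlet terms, in which a $\gamma^*$ or $Z$ couples to a closed quark loop.

The calculation builds on Mahlon's doubly off-shell current [6]. The main new step is to write the antiquark self-energy in the gluon background as the Dirac operator acting on an explicit function. This cancels the adjacent propagator and collapses the sum over attached trees.

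Section 2 fixes notation and section 3 gives the background propagators. The amplitudes are derived in section 4, collected in section 5, and compared with ref. [1] in section 6.

## 2. Basic Tools

### 2.1 Spinor Variables

All particles are outgoing, and $s_{ij}=\langle ij\rangle[ji]$. The leptons $e$ and $\bar e$ have helicities $-$ and $+$. The antiquark $b$ has negative helicity. The other partons have positive helicity and are numbered $1,\dots,N=n+1$ in cyclic order after $b$. The quark is leg $a$, and $Q$ is the total parton momentum.

Rescale the spinors so that $\langle bc\rangle=1$ for $c\ne b$. Angle spinors are then labeled by numbers, $\langle ij\rangle=z_{ij}=z_i-z_j$, with $b$ at $z_0=z_{N+1}=\infty$. A momentum $K$ is a pair of square spinors $(u_K,v_K)$, defined by
$$\langle b|K=u_K,\qquad -\langle\xi|K=\kappa_\xi(K)=v_K-\xi u_K,\qquad K^2=[u_Kv_K].$$
Thus $v_c=z_cu_c$ and $u_b=0$. We write $[Kc]=[u_Ku_c]$ and $\kappa_c=\kappa_{z_c}$. Normalize $\eta\propto|\bar e]$ by $[\eta u_Q]=1$, and set
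$$\zeta_K=[\eta v_K]/[\eta u_K],\qquad\text{so that}\quad\zeta_Q=z_e .$$

The channel momenta are
$$P_{ij}=k_i+\dots+k_j,\qquad K_{ij}=k_i+\dots+k_N+k_b+k_1+\dots+k_j\quad(0\le j<i\le N+1).$$
For an ordered string of legs $w$, called a word, define
$$\mathrm{ch}(x_1,\dots,x_k)=\prod_{l=1}^{k-1}\frac1{x_l-x_{l+1}},\qquad \Lambda(x,w,y)=(x-y)\,\mathrm{ch}(x,w,y),$$
$$S_j(x)=\frac1{x-z_{j+1}}-\frac1{x-z_j},\qquad \mathcal F=\sum_{i\prec j}[ij],\qquad \mathcal F_\zeta=\sum_{i\prec j}(\zeta-z_i)(\zeta-z_j)[ij].$$
Inside $\mathrm{ch}$ a leg stands for its coordinate, and $\Lambda=1$ for empty $w$. The relation $\prec$ is the order of legs in the word or channel.

### 2.2 Color Decomposition and Primitive Amplitudes

Let $A(\alpha|\beta)$ be the primitive amplitude of refs. [1,9] with cyclic ordering $(q,\alpha,\bar q,\beta)$ and the loop on the $\alpha$ side. Then $\beta=(1,\dots,a-1)$ and $\alpha=(a+1,\dots,N)$. The tree is
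$$A^{\rm tree}=\frac{i\,\langle ab\rangle\langle be\rangle^2}{\langle b1\rangle\langle12\rangle\cdots\langle Nb\rangle\langle e\bar e\rangle}.$$

The leptons are colorless, so the color decomposition of ref. [9] applies. Omitting couplings, it reads
$$\begin{aligned}\mathcal A^{\text{1-loop}}={}&\sum_\delta T^\delta\Big[N_cA(\delta|\,)-\frac{(-1)^n}{N_c}A(\,|\delta^T)-A^q(\delta|\,)\Big]\\&+\sum_{\gamma,\delta}\mathrm{Tr}(T^\gamma)\,T^\delta\Big[(-1)^{|\gamma|}\!\!\sum_{{\rm COP}(\gamma^T;\,q,\delta,\bar q)}\!\!A+\frac{(-1)^{|\delta|}}{N_c}\!\!\sum_{{\rm COP}(\gamma;\,q,\bar q,\delta^T)}\!\!A^q\Big].\end{aligned}\tag{2.1}$$
Here $T^\delta$ is the ordered product of generators and $\delta^T$ is the reversed word. In the second line the gluons are divided between $\delta$ and a nonempty cyclic word $\gamma$. COP denotes the cyclic orderings that preserve the cyclic order of both lists. $A^q$ contains the closed quark loops.

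Following ref. [1], we split the virtual gluon into a scalar and a cut-constructible remainder. The scalar either has Yukawa couplings to the quark line or forms a closed loop:
$$A=c_\Gamma A^{\rm tree}\,(R^{cc}+R^Y+R^s),\qquad A^q=c_\Gamma A^{\rm tree}\,(n_fR^s+R^s_t).\tag{2.2}$$
The second equation, in which $R^s_t$ is the top-quark term, is derived in section 4.3. Amplitudes are bare, in the four-dimensional helicity scheme, and accurate through $\mathcal O(\epsilon^0)$. The factor $c_\Gamma$ is that of ref. [1].

### 2.3 Integral Functions

We use the bubble $I_2(K^2)=1/\epsilon+2-\ln(-K^2/\mu_R^2)$ and the functions of ref. [1], with the analytic continuation given there:
$$\mathrm L_0(r)=\frac{\ln r}{1-r},\qquad \mathrm L_1(r)=\frac{\mathrm L_0(r)+1}{1-r},$$
$$\mathrm{Ls}(K;i,j)=\mathrm{Ls}^{2{\rm m}e}_{-1}\big((K-k_i)^2,(K-k_j)^2;(K-k_i-k_j)^2,K^2\big).$$

Call the segment from $K-k_c$ to $K$, with unit parameter range, the *edge* $(K,c)$. Let $f_c=[uu_c]/[uv]$, where $(u,v)$ is the running momentum. With $r=(K-k_c)^2/K^2$,
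$$X_0(K,c)\equiv\int f_c=-[Kc]\frac{\mathrm L_0(r)}{K^2},\qquad X_1(K,c)\equiv\int\frac{f_c}{\zeta-z_c}=[Kc]^2\frac{\mathrm L_1(r)}{(K^2)^2}+\frac{[Kc]}{(\zeta_K-z_c)K^2}.$$
Both vanish if $K-k_c=k_b$. Since $\kappa_c$ is constant along the edge, $\chi\equiv\int f_c[\eta u]=[\eta\kappa_c]X_1$.

On the rectangle $K=K_{ij}-(1-s)k_i-(1-t)k_j$ we have $\partial_sK^2=[u_i\kappa_i]$ and $\partial_sf_j=-f_i[u_j\kappa_i]/K^2$. The Schouten identity then gives
$$f_if_j\,(\kappa_i+\kappa_j)=\partial_s(f_ju)+\partial_t(f_iu),\tag{2.3}$$
$$z_{ij}^2f_if_j=z_{ij}(\partial_tf_i-\partial_sf_j)-s_{ij}/K^2 .$$
The integral of $s_{ij}/K^2$ is the standard two-parameter form of $\mathrm{Ls}$ [10]. Hence
$$J_{ij}\equiv\iint f_if_j=-\frac{\mathrm{Ls}(K_{ij};i,j)}{z_{ij}^2}+\frac{X_0(K_{ij},i)-X_0(K_{i,j-1},i)-X_0(K_{ij},j)+X_0(K_{i+1,j},j)}{z_{ij}}.\tag{2.4}$$

## 3. Propagators in a Self-Dual Background

### 3.1 The Background

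Trees of positive-helicity gluons sum to a self-dual field [11]. We represent fields as formal sums of words, multiplied by concatenation, with each word carrying the total momentum of its legs. With reference spinor $b$, the covariant momentum is $\Pi=(U,V)$, where
$$U=u,\qquad V=v+\mathsf A,\qquad \mathsf A=-\sum_wu_w\,\mathrm{ch}(w)\,w .$$
On a line that emits gluons to both sides, $\mathsf A$ acts by a commutator.

Put $\nabla_\xi=V-\xi U$ and $H(\xi)=\sum_w\mathrm{ch}(w,\xi)\,w$. The telescoping sum
$$\sum_{c=1}^k(z_c-z_{c+1})(u_1+\dots+u_c)=\kappa_\xi(P_{1k}),\qquad z_{k+1}\equiv\xi,\tag{3.1}$$
shows that $\nabla_\xi H(\xi)=0$. Similar sums give $H^{-1}(\xi)=\sum\mathrm{ch}(\xi,w)\,w$ and $H^{-1}(x)H(y)=\sum\Lambda(x,w,y)\,w$.

The gauge transformation $f^{(\rho)}=H^{-1}(\rho)fH(\rho)$ changes the reference spinor to $\rho$. For quantities built covariantly from the background, it amounts to
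$$\langle b|\to\langle\rho|,\qquad \mathrm{ch}(w)\to-\mathrm{ch}(\rho,w,\rho).\tag{3.2}$$

If $e_K$ is a plane wave, the dressed wave $E=H(x)e_KH^{-1}(y)$ obeys
$$\Pi E=(K+|x\rangle u_L+|y\rangle u_R)\,E,\tag{3.3}$$
where $u_L$ and $u_R$ are the total $u$ of the left and right dressings. When $K$ is null with angle spinor $x=y$, we write $E=h_x$ and $\psi_x=Uh_x$. The external quark wavefunctions are $\psi_a$ and $|b\rangle h_b$, and $h_b$ is undressed.

### 3.2 Propagators

Let $\mu$ be the extra-dimensional loop momentum and $\Delta=([UV]-\mu^2)^{-1}$. A self-dual field has no magnetic coupling to angle spinors. The Weyl propagators are therefore $\Delta\Pi$ and $\Pi\Delta$, and at $\mu=0$ the gluon propagator in background Feynman gauge is $\Pi\Delta^2\Pi$ [12].

For emission of $w=(1,\dots,k)$ to one side, set
$$\ell_{j-1}=\ell_j+k_j,\qquad d_j=\ell_j^2-\mu^2,\qquad m_j=\frac{[\ell_j\,j]}{d_{j-1}d_j},$$
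$$G(w)=\mathrm{ch}(w)\sum_jm_j,\qquad G(\emptyset)=\frac1{d_0},\qquad Z(w)=\mathrm{ch}(w)\sum_{i<j}\frac{[ij]}{d_{j-1}d_j}.$$
Then
$$\Delta=G\,(1+\mu^2Z)^{-1}.\tag{3.4}$$
The function $G$ and its leading $\mu^2$ correction are due to Mahlon [6].

To prove eq. (3.4), apply $[UV]-\mu^2$ to $G$. By eq. (3.3), this multiplies $m_j$ by $[u_{\ell_0}\kappa_j(\ell_j)]-\mu^2$. Now use
$$[\ell_j\,j]\,\kappa_j(\ell_j)=u_{\ell_{j-1}}\ell_j^2-u_{\ell_j}\ell_{j-1}^2.\tag{3.5}$$
The terms without an explicit $\mu^2$ telescope and cancel the action of $\mathsf A$ on $G(\emptyset)$. What remains is $1+\mu^2Z$.

At $\mu=0$, contracting eq. (3.5) with $\eta$ splits each $m_j$ into two simple poles. This gives
$$\Delta f=\sum_K\frac1{K^2}\,H(\zeta_K)\,f^{(\zeta_K)}_K\,H^{-1}(\zeta_K),\tag{3.6}$$
where $f_K$ is the component of momentum $K$. The one-sided identity holds for arbitrary color matrices, so it implies the two-sided form shown. The spinor $\zeta_K$ is the off-shell continuation used in the MHV rules [13].

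We also need $\mathcal W_\xi=\Delta\langle\xi|\Pi|\psi_a]\Delta$. Adding leg $a$ to the background changes $[UV]$ by $-[U\psi_a]$, and $\langle a|\Pi|\psi_a]$ is the commutator of $[UV]$ with $h_a$. Therefore
$$\mathcal W_\xi=(\xi-z_a)\Delta'+h_a\Delta-\Delta h_a,$$
where $\Delta'=\mathcal W_b$ is eq. (3.4) with $a$ treated as a gluon. Up to terms containing $\mu^2Z$,
$$\mathcal W_\xi(w)=\mathrm{ch}(w)\Big[\frac1{d_k}-\frac1{d_0}+\sum_j(\xi-z_j)\,m_j\Big].\tag{3.7}$$

We normalize $\int_\ell$ so that the bubble is $I_2$. An integral with a factor of $\mu^2$ equals $\epsilon$ times an infrared-finite integral in higher dimension, so it contributes only if it diverges in the ultraviolet. The cases needed are $\int_\ell\mu^2/d^3=\frac12$ and $\int_\ell\mu^2\ell^\mu\ell^\nu/d^4=g^{\mu\nu}/12$. Integrals of $G$ times a polynomial are scaleless. In particular,
$$\int_\ell\Delta(w)=-\tfrac12\,\mathrm{ch}(w)\,\mathcal F(w).\tag{3.8}$$

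## 4. Construction of the Amplitudes

### 4.1 Evaluation of the Cuts

Four-dimensional cuts determine an amplitude if its $k$-point integrals have rank at most $k-2$ for $k>2$, and at most one for $k=2$ [14]. The gluon-minus-scalar combination meets this condition because its leading power of loop momentum cancels, whatever the number of legs [1].

Every nonzero cut is a product of two MHV trees. Let the side without the leptons contain the legs $i,\dots,j$, and let $x$ and $y$ be the cut spinors adjacent to $i$ and $j$. After dividing by the tree, the Parke–Taylor denominators give the cut integrand
$$F=-(x-y)^2\,g(x,y)\,S_{i-1}(x)\,S_j(y),$$
normalized so that $F=1$ is the cut of $I_2$. Here $g$ is the product of the two MHV numerators, divided by $\langle xy\rangle^4\langle ab\rangle\langle be\rangle^2$. With $w_c=(y-z_c)/(y-x)$, its values are:

| Quarks among $i,\dots,j$ | Gluon | Scalar | Difference |
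|---|---|---|---|
| none (legs in $\alpha$) | $1$ | $0$ | $1$ |
| $a$ | $w_a$ | $0$ | $w_a$ |
| $b$ | $w_aw_e^2$ | $w_a(1-w_e)^2$ | $w_a(2w_e-1)$ |
| $a$ and $b$ | $w_e^2$ | $(1-w_e)^2$ | $2w_e-1$ |

In the $Q^2$ channel the lepton side has no external parton, and the difference is
$$F=(x+y-2z_e)\sum_{j=0}^{a-1}\frac{z_{j,j+1}}{(y-z_j)(x-z_{j+1})}.$$

For the difference, $F$ has no pole at $x=y$. Partial fractions reduce it to four structures and their images under $x\leftrightarrow y$. With $\beta_c=-[Kc]/(2k_c\cdot K)$, their bubble coefficients are
$$1\to1,\qquad\frac1{x-z_i}\to\beta_i,\qquad\frac{y-z_i}{x-z_i}\to1,\qquad\frac1{(x-z_i)(y-z_j)}\to\frac{\beta_i-\beta_j}{z_{ij}}.$$
The second and fourth are the cuts of $X_0$ and $J_{ij}$. The third follows by expanding a four-term Dirac trace, and also contains a box with massless legs $i$ and $b$. Every box has two opposite massless legs $i,j$ and contributes $-g(z_i,z_j)\,\mathrm{Ls}$.

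These rules give no bubble when $(x-y)^2g$ is divisible by $x-y$. In the remaining channels $K_{ij}$, with $j<a<i$, we may therefore replace $(x-y)^2g$ by $2(y-z_a)(x-z_e)$. Then
$$\frac{(y-z_a)(x-z_e)}{(x-z_i)(y-z_j)}\to1+\beta_i\frac{z_{ia}z_{ie}}{z_{ij}}+\beta_j\frac{z_{ja}z_{je}}{z_{ji}},$$
which is read as $1+z_{ae}\beta_a$ when both poles are at $z_a$. The constants cancel among the terms of $S_{i-1}S_j$. In the $Q^2$ channel the sum telescopes to $-2-2z_{ae}\beta_a$.

The $\beta_c$ terms pair across edges, since $\beta_c[I_2(K^2)-I_2((K-k_c)^2)]=X_0(K,c)$. No three-mass triangle occurs, and the other triangles are fixed by the universal soft poles [1,9]. The result is eq. (5.1).

### 4.2 Scalar Exchange

In the background there are three diagrams: a vertex correction and a self-energy on each external quark. Thus $R^Y=-(T_v+T_a+T_b)/\mathrm{ch}(1,\dots,N)$, where
$$T_v=\int_\ell\mathrm{tr}\big(h_b\,\Delta[U\eta]\,e_{-Q}\,\mathcal W_e\big)+\tfrac12\mathrm{ch}(1,\dots,N),$$
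$$T_a=\mathrm{tr}\big(h_b\,e_{-Q}\,[\eta|\Pi\Delta|W\rangle\big),\qquad T_b=\mathrm{tr}\,[M\,\nabla_e\phi],$$
$$\langle\xi W\rangle=\int_\ell\mathcal W_\xi,\qquad M=\int_\ell\Delta\,h_b\,\Delta\,U,\qquad\phi=\Delta\big([\eta\psi_a]\,e_{-Q}\big).$$
Here $\mathrm{tr}$ extracts the complete cyclic word. The Yukawa coupling is normalized as in ref. [1], so that $R^Y$ has the pole $1/(2\epsilon)$.

The last term of $T_v$ comes from the extra-dimensional parts of the two quark numerators. The $\mu^2Z$ corrections to $T_v$ and $M$ are ultraviolet convergent and drop out.

**The quark self-energy.** Insert eq. (3.6) into $T_a$. On a wave dressed at $\zeta=\zeta_K$, the operator $[\eta|\Pi|\xi\rangle$ acts as $(\zeta-\xi)[\eta U]$, so only $\langle\zeta W^{(\zeta)}\rangle$ is needed. By eqs. (3.2) and (3.8) it equals $\frac12(\zeta-z_a)\,\mathrm{ch}(\zeta,w,\zeta)\,\mathcal F_\zeta$, where $\zeta-z_a$ restores the helicity weight of the quark. This gives the last line of eq. (5.2).

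**The loop integrals.** We have $m_c=-\int dt\,(u_c\cdot\partial_v)\,d^{-1}$, where the momentum in $d$ runs from $\ell_c$ to $\ell_{c-1}$. These derivatives do not act on $u$, so they can be taken outside a linear bubble integral. For $i$ to the left of $b$ and $j$ to its right,
$$\int_\ell m_im_j\,u_\ell=\iint f_if_j\Big(\frac u2+u_R\Big),\qquad\int_\ell\frac{m_j\,u_\ell}d=\int f_j\Big(\frac u2+u_R\Big),\qquad\int_\ell\frac{m_i\,u_\ell}d=-\int f_i\,\frac u2.\tag{4.1}$$
Here $\ell$ is the loop momentum at the right end. The spinor $u$ belongs to the external momentum between the two factors, and $u_R$ to the external momentum further right, including $(1-t)k_j$.

**The antiquark self-energy.** We construct an angle-spinor field $Y=Y_1+Y_2$ such that $M=\langle Y|\Pi$, with $\Pi$ acting on $Y$.

Let $E_{ij}$ be the wave with core $K_{ij}$, dressed at $z_i$ and $z_j$. Its value on a word $(L,b,R)$ containing the core is $\mathrm{ch}(L)\mathrm{ch}(R)$. The waves $E_{bj}$ and $E_{ib}$ are defined in the same way with $L$ or $R$ empty. Then $M$ is the sum of the integrals (4.1), multiplied by $E_{ij}$, $E_{bj}$ and $E_{ib}$ respectively. Equation (3.3) gives
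$$\Big(\frac u2+u_R\Big)E_{ij}=\frac{\langle i|\Pi+\frac12(\kappa_i+\kappa_j)}{z_{ij}}E_{ij},\qquad\Big(\frac u2+u_R\Big)E_{bj}=\Big(\langle b|\Pi-\frac u2\Big)E_{bj}.$$
By eq. (2.3), the $\kappa_i+\kappa_j$ term integrates to the boundary of its rectangle. Collecting the terms on each edge $\varepsilon=(K,c)$,
$$M=\langle Y_1|\Pi-\frac12\sum_\varepsilon E_\varepsilon\int_\varepsilon f_c\,u,\qquad Y_1=\sum_{i,j}|i\rangle E_{ij}\frac{J_{ij}}{z_{ij}}+\sum_j|b\rangle E_{bj}\,X_0(K_{N+1,j},j).\tag{4.2}$$
Adjacent terms combine into a factor $S_j(z_i)$ or $S_{i-1}(z_j)$, so $E_\varepsilon$ is dressed at $z_c$ on both sides.

Next let $E_K(\zeta)$ be the wave with core $K=K_{ij}$, dressed at $\zeta$ on both sides, and take
$$Y_2=\frac12\sum_K|\zeta_K\rangle E_K(\zeta_K)\frac{\mathcal F(K)}{K^2}+\frac12\sum_\varepsilon|c\rangle E_\varepsilon\,X_1(\varepsilon).$$
On each wave, $\langle\xi|\Pi$ acts as $-\kappa_\xi$, and $\kappa_{\zeta_K}=-\eta K^2/[\eta u_K]$.

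Expand $E_K(\zeta)$ in partial fractions. For a left edge, the residue at $\zeta=z_c$ is $+E_\varepsilon$ at the larger channel and $-E_\varepsilon$ at the smaller one, and $\mathcal F$ grows by $-[Kc]$ between them. For a right edge all three signs reverse. Since $(\zeta_K-z_c)[\eta u_K]=[\eta\kappa_c]$ at both ends,
$$\langle Y_2|\Pi=-\frac12\sum_\varepsilon E_\varepsilon\int_\varepsilon f_c\,\frac{K^2\eta+[\eta u]\kappa_c}{[\eta\kappa_c]}=-\frac12\sum_\varepsilon E_\varepsilon\int_\varepsilon f_c\,u .$$
The last step is the Schouten identity. Together with eq. (4.2), this proves $M=\langle Y|\Pi$.

Both $M$ and $Y$ vanish on the one-leg word $b$, so no on-shell propagator is encountered. Integration by parts now cancels the propagator in $\phi$:
$$T_b=-\mathrm{tr}\big(\langle Ye\rangle\,[\eta\psi_a]\,e_{-Q}\big).$$
To evaluate the trace, use $(v-yu)\big(H^{-1}(y)H(x)\big)=(x-y)H^{-1}(y)\,uH(x)$. A wave with core $K_{ij}$, dressed at $x$ and $y$, then pairs with $[\eta\psi_a]$ to give
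$$\mathrm{ch}(y,j+1,\dots,i-1,x)\,\big[\eta,\ (y-z_a)\kappa_x(P_{a,i-1})+(x-z_a)\kappa_y(P_{j+1,a-1})\big].\tag{4.3}$$
For $x=y$ the bracket is $-(x-z_a)\big(x-z_e+[\eta\kappa_x(K_{ij})]\big)$.

**Assembly.** In $T_v$, use eqs. (3.7) and (4.1), and sum over the position of the vector boson with eq. (3.1). Define
$$\omega_{ij}=\begin{cases}z_{ja}/z_{ji}&\text{if }a\text{ lies strictly between }i\text{ and }j,\\1&\text{otherwise.}\end{cases}$$
The contributions of $T_v+T_b$ to $R^Y$ are as follows.

1. The first sum in $Y_2$ gives the $\mathcal F(K_{ij})$ term of eq. (5.2).
2. Each edge in $Y_2$ gives $-\frac12z_{ca}z_{ce}S(z_c)\,(z_{ce}X_1+\chi)$. Here $S=S_j$ for a left edge and $S=S_{i-1}$ for a right edge.
3. The rectangles of $T_v$ and $Y_1$ combine into $\omega_{ij}\iint f_if_j\big(z_{ie}^2+\frac12z_{ie}[\eta,\kappa_i+\kappa_j]\big)$, for $1\le j<a$ and $j<i\le N$. For $i>a$ this uses $z_{ij}\kappa_a-z_{ia}\kappa_j=-z_{ja}\kappa_i$.
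4. The constant in $T_v$, and the terms with no gluon between $b$ and the vector boson, give $\frac12I_2(Q^2)-\frac12+\frac12\sum_iz_{ie}\chi(K_{i0},i)$.
5. The term $1/d_k$ of eq. (3.7), with the $E_{bj}$ part of $Y_1$, gives $\sum_{j<a}z_{ja}(X_0-\frac12\chi)(K_{N+1,j},j)$.
6. The rest of the term $-1/d_0$ gives $\sum_{j<i\le a}z_{i,i-1}(X_0-\frac12\chi)(K_{ij},j)$.

Equation (2.3) turns the second term of item 3 into $\chi$'s on the four edges of the rectangle. For $j<a<i\le N$, reading $\omega_{i0}=1$ and $\omega_{ia}=0$, we have
$$\omega_{ij}-\omega_{i,j+1}=z_{ia}S_j(z_i),\qquad z_{ie}\omega_{ij}-z_{i-1,e}\,\omega_{i-1,j}=z_{ja}z_{je}S_{i-1}(z_j),$$
$$-z_{Ne}\,\omega_{Nj}=z_{ja}+z_{ja}z_{je}S_N(z_j).$$
With these identities, all the $\chi$'s cancel except $\sum_{j<a}z_{je}\chi(Q,j)+\frac12z_{ae}\chi(Q,a)$. Substituting $\chi(Q,c)=-z_{ce}X_1(Q,c)$ gives eq. (5.2).

### 4.3 Closed Loops

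A closed scalar loop induces the conserved current $\mathcal J=\int_\ell(\Pi\Delta+\Delta\Pi)$. These two terms are also the two Weyl propagators. For any mass, a Dirac loop is therefore minus a four-state scalar loop, which proves the second of eqs. (2.2).

This current couples through the gluon propagator to the tree current
$$j=|b\rangle h_b\Psi_a+|\Psi_b\rangle\psi_a,\qquad\Psi_a=\nabla_e\phi,\qquad\langle\Psi_b|=h_b\,e_{-Q}\,[\eta|\Pi\Delta .$$
Hence
$$\mathrm{ch}(1,\dots,N)\,R^s=\mathrm{tr}\big(C^{\sigma\tau}\Delta B_{\sigma\tau}\big),\qquad C=\Pi\mathcal J,\qquad B=\Delta\Pi j,\tag{4.4}$$
with square indices contracted in $B$ and $C$. The overall constant is independent of the external legs. We have fixed it from the $n=2$ amplitude of ref. [1].

**The loop factor.** Let $\sum'$ run over legs $c_1\preceq c_2\preceq\cdots$ of a word, abbreviated $1,2,\dots$, with weight $1/k!$ for each group of $k$ equal indices. Only the term $-\mu^2GZ$ of $\Delta$ contributes. For a word of momentum $P$,
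$$\int_\ell(\ell_0+\ell_k)\,\Delta=\mathrm{ch}(w)\Big\{\tfrac23{\sum}'[12]\,k_3-\tfrac16\mathcal F\,P-\tfrac13{\sum}'z_{12}[23]\,(0,u_1)\Big\}.$$
Add the $\mathsf A$ terms using eq. (3.8), and apply $[13]u_2=[12]u_3+[23]u_1$. The result is
$$(\mathcal J_U,\mathcal J_V)=\tfrac13\,\mathrm{ch}(w){\sum}'(1,z_2)\big([12]u_3-[23]u_1\big).$$
Now evaluate $C(\xi)\equiv\langle\xi|C|\xi\rangle=-[\nabla_\xi,\mathcal J_V-\xi\mathcal J_U]$ with eq. (3.3), and change gauge with eq. (3.2):
$$C^{(\rho)}_w(\xi)=\tfrac23\,\mathrm{ch}(\rho,w,\rho){\sum}'\langle\rho1\rangle\langle\xi2\rangle\langle\xi3\rangle\langle\rho4\rangle\big([14][23]+[13][24]\big).\tag{4.5}$$
Here $\langle\xi c\rangle=\xi-z_c$, or $1$ if $\xi=b$.

**The tree factor.** Following Risager [15], shift the square spinor of each parton in $B$ by a generic multiple of $t\eta$, holding the lepton momenta fixed. Each term of $B$ has as many square brackets as propagators, and one bracket contains $\eta$. Thus $B=\mathcal O(1/t)$, and it equals the sum of its poles. The $\zeta_K$ do not depend on $t$.

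Since $h_x\psi_y=-\nabla_x(h_xh_y)/\langle xy\rangle$, a source $|x\rangle h_x\psi_y$ produces $B=|x\rangle|x\rangle h_xh_y/\langle xy\rangle$. There are three kinds of pole.

- $\Psi_a$ has a pole in $K_{ij}^2$ for $j<a<i$. By eq. (4.3), its residue is $-(\zeta-z_a)(\zeta-z_e)^2\,\mathrm{ch}(\zeta,j+1,\dots,i-1,\zeta)\,\psi_\zeta$.
- $\Psi_b$ has a pole in $P_{ij}^2$ for $i\le a\le j$. By eq. (3.6), its residue is $|\zeta\rangle h_\zeta\,\mathrm{ch}(1,\dots,i-1,\zeta,j+1,\dots,N)$.
- The outer $\Delta$ in $B$ has a pole in $P_{ij}^2$ for $a<i$. Its residue is $|\zeta\rangle|\zeta\rangle h_\zeta$ times the tree with a positive-helicity gluon $\zeta$, which is again $\mathrm{ch}(1,\dots,i-1,\zeta,j+1,\dots,N)$.

Inserting these residues and eq. (3.6) into eq. (4.4) gives eq. (5.3).

## 5. Results for Primitive Amplitudes

The following formulae hold for all $N=n+1$ and $1\le a\le N$. In each summand, $\zeta$ is $\zeta_K$ for the channel $K_{ij}$ or $P_{ij}$ that appears there. The sum $\sum^*$ runs over $0\le j<a<i\le N+1$. It omits the channel $K_{N+1,0}=k_b$ and any $X$ whose leg label is $0$ or $N+1$.

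### 5.1 The Cut-Constructible Part

$$\begin{aligned}R^{cc}={}&-\frac1{\epsilon^2}\sum_{c=a}^N\Big(\frac{\mu_R^2}{-s_{c,c+1}}\Big)^\epsilon-2I_2(Q^2)-2z_{ae}X_0(Q,a)\\&-\sum_{j=a+1}^{N+1}\sum_{i=1}^{j-2}\omega_{ij}\,\mathrm{Ls}(P_{ij};i,j)+\sum_{j=1}^{a-1}\sum_{i=j+1}^N\omega_{ij}\frac{z_{ie}+z_{je}}{z_{ij}}\,\mathrm{Ls}(K_{ij};i,j)\\&-2{\sum}^*\Big[z_{ia}z_{ie}S_j(z_i)X_0(K_{ij},i)-z_{ja}z_{je}S_{i-1}(z_j)X_0(K_{ij},j)\Big].\end{aligned}\tag{5.1}$$
Leg $N+1$ is $b$, and $\omega_{i,N+1}=1$.

### 5.2 The Scalar-Exchange Part

$$\begin{aligned}R^Y={}&\tfrac12I_2(Q^2)-\tfrac12-\tfrac12z_{ae}^2X_1(Q,a)+\sum_{j=1}^{a-1}\sum_{i=j+1}^N\omega_{ij}\,z_{ie}^2\,J_{ij}\\&+\sum_{j=1}^{a-1}\Big[z_{ja}X_0(K_{N+1,j},j)+\sum_{i=j+1}^az_{i,i-1}X_0(K_{ij},j)-z_{je}^2X_1(Q,j)\Big]\\&-\frac12{\sum}^*\Big[z_{ia}z_{ie}^2S_j(z_i)X_1(K_{ij},i)+z_{ja}z_{je}^2S_{i-1}(z_j)X_1(K_{ij},j)\Big]\\&-\frac12{\sum}^*S_{i-1}(\zeta)S_j(\zeta)(\zeta-z_a)(\zeta-z_e)^2\,\frac{\mathcal F(K_{ij})}{K_{ij}^2}\\&-\frac12\sum_{\substack{1\le i\le a\le j\le N\\i<j}}S_{i-1}(\zeta)S_j(\zeta)(\zeta-z_a)\,\frac{\mathcal F_\zeta(P_{ij})}{P_{ij}^2}.\end{aligned}\tag{5.2}$$
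At leading color, $a=1$, every sum over channels in eq. (5.2) is a single sum.

### 5.3 The Closed-Loop Part

$$\begin{aligned}R^s={}&\frac1{\mathrm{ch}(1..N)}\sum_{a<p<r\le N}\frac1{P_{pr}^2}\Bigg\{\\&\sum_{i=1}^p\sum_{j=r}^N\frac{\nu_i\,C^{(\rho)}_{p..r}(\zeta)}{P_{ij}^2}\,\mathrm{ch}(1..i-1,\zeta,j+1..N)\,\Lambda(\zeta,i..p-1,\rho)\,\Lambda(\rho,r+1..j,\zeta)\\&-\sum_{j=0}^{a-1}\sum_{i=a+1}^p\frac{C^{(\rho)}_{p..r}(b)}{K_{ij}^2}\,(\zeta-z_a)(\zeta-z_e)^2\,\mathrm{ch}(1..j,\zeta)\,\mathrm{ch}(\zeta,j+1..i-1,\zeta)\\&\hspace{9em}\times\Lambda(\zeta,i..p-1,\rho)\,\mathrm{ch}(\rho,r+1..N)\Bigg\}.\end{aligned}\tag{5.3}$$
Here $\rho=\zeta_{P_{pr}}$ and $C$ is given by eq. (4.5). The factor $\nu_i$ is $1$ for $i>a$ and $(z_a-\rho)/(\zeta-\rho)$ for $i\le a$.

The top-quark term $R^s_t$, with its vacuum polarization subtracted at zero momentum, is eq. (5.3) with a different $C$. Equation (3.4) remains valid under $\mu^2\to\mu^2+m_t^2$, so
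$$C^{(b)}_w(b)=-2\sum_{k=1}^{\lfloor|w|/2\rfloor}\int_\ell(-\mu^2-m_t^2)^k\,[u_wu_\ell]\,(GZ^k)(w),\tag{5.4}$$
with massive denominators in $G$ and $Z$. The $k=0$ term vanishes after Feynman parametrization. The substitution (3.2) gives $C^{(\xi)}(\xi)$, and then
$$C^{(\rho)}_w(\xi)=\sum_{w=w_1w_2w_3}\Lambda(\rho,w_1,\xi)\,C^{(\xi)}_{w_2}(\xi)\,\Lambda(\xi,w_3,\rho).$$
This expresses the exact mass dependence as a finite sum of one-loop integrals of rank at most two in the four-dimensional loop momentum. We have not reduced them further.

## 6. Comparison with Known Amplitudes

Equations (5.1) and (5.2) give the quark form factor for $n=0$. For $n=1$ they reduce algebraically to the two primitive amplitudes of appendix IV of ref. [1].

For $n=2$ the comparison can be made by hand. Take $[AB]=A_2B_1-A_1B_2$ and
$$(z_1,z_2,z_3)=(0,1,4),\quad u_1=(2,1),\quad u_2=(-3,1),\quad u_3=(2,-1),\quad v_b=(-3,0),\quad\eta=(0,1).$$
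Then $z_e=2$ and $Q^2=5$. Apart from $\frac12I_2-\frac12$, the terms of $R^Y$ without logarithms or dilogarithms are
$$-\frac{55}{36}\quad(a=1),\qquad-\frac{3710}{2717}\quad(a=2),\qquad\frac{263}{176}\quad(a=3).$$
The formulae of sections 8.2, 9.1 and 10.1 of ref. [1] give the same three numbers. The coefficients of the logarithms and boxes agree as well.

At $n=2$, $a=1$, the three terms of eq. (5.3) sum algebraically to the amplitude $A_6^s$ of ref. [1]. At the point above, both give $R^s=5/54$. Finally, expanding eq. (5.4) for two gluons gives $R^s_t=-s_{23}R^s/(20m_t^2)+\dots$, which reproduces the top-quark term $A_6^t$.

## 7. Summary and Conclusions

Equations (2.1), (2.2) and (5.1)–(5.4) give the full-color non-singlet one-loop amplitudes for a lepton pair, a quark pair and any number of positive-helicity gluons. Parity, charge conjugation and the exchange $e\leftrightarrow\bar e$ supply the other configurations in which all gluons have the same helicity.

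Each massless primitive amplitude contains only $\mathcal O(n^2)$ logarithms and box functions. The spurious poles at $\zeta_K=z_c$ are absent from the original integrands, so they cancel in the sum. The formulae provide exact benchmarks for numerical one-loop programs at any multiplicity. Closed forms for mixed gluon helicities, where three-mass triangles appear, and for the singlet terms remain to be found.
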